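\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\cZ}{\mathcal Z}
\newcommand{\bC}{\mathbb C}\newcommand{\one}{\mathbf 1}
\newcommand{\TV}{\mathrm{TV}}\newcommand{\cv}{\mathrm{cv}}
\newcommand{\rev}{\mathrm{mp}}\newcommand{\id}{\mathrm{id}}
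\newcommand{\Vc}{\mathrm{Vec}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Irr}{Irr}\DeclareMathOperator{\MCG}{MCG}
\DeclareMathOperator{\tr}{tr}\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Soft}{Soft}

\begin{document}

\title[Multicurves in TV TQFT]{Multicurves in Turaev-Viro Topological Quantum Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the subspace of the Turaev-Viro state space spanned by colored multicurves, for every pseudo-unitary fusion category $\cC$ and every sufficiently large genus. It is the whole space if and only if each $\cC$-bimodule category is determined by its right module structure and the isomorphism classes of its left multiplication functors. This answers a question of Liu, Ming, Wang and Wu in large genus, and it decides when their topological indicators determine a state. We also show that the proportion of the state space spanned by multicurves tends to $1/|\Soft(\cC)|$, where $\Soft(\cC)$ is the group of outer tensor autoequivalences fixing every simple object.
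\end{abstract}

\maketitle

\section{Introduction}

In \cite{LMWW}, Liu, Ming, Wang and Wu place the Turaev-Viro (TV) theory of a spherical fusion category $\cC$ and the Reshetikhin-Turaev (RT) theory of its center inside one topological quantum field theory of alterfolds. With it they define topological indicators in every genus, extending the generalized Frobenius-Schur indicators of Ng and Schauenburg \cite{NS}. An indicator pairs a state on the closed surface $\Sigma_g$ with a multicurve colored by objects of $\cC$. The reach of the indicators is therefore measured by the subspace $\TV^{\cv}_\cC(\Sigma_g)\subset\TV_\cC(\Sigma_g)$ spanned by colored multicurves. On this subspace the quantum representation comes from the action of the mapping class group on curves. For quantum $\mathfrak{sl}_2$ the two spaces coincide by skein theory, and \cite[Question 1]{LMWW} asks for which $\cC$ and $g$ they do.

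In this paper, we answer this question for all pseudo-unitary $\cC$, in particular for all unitary $\cC$, and all sufficiently large $g$. Call two $\cC$-bimodule categories \emph{twins} if they can be identified as right module categories so that, for each object $X$, their two functors $X\otimes-$ are isomorphic as module functors. Every indecomposable bimodule category $\cM$ defines an operator $T_\cM$ on $\TV_\cC(\Sigma_g)$ by an explicit state sum. Our main result, Theorem \ref{thm:main}, states that in large genus
\[
\TV^{\cv}_\cC(\Sigma_g)=\bigcap_{\cM,\,\cM'\ \text{twins}}\ker(T_\cM-T_{\cM'}),
\]
and that this is the whole state space exactly when any two twins are equivalent.

For every pseudo-unitary $\cC$ we obtain the size of this subspace. Let $\Soft(\cC)$ be the group of tensor autoequivalences that fix all isomorphism classes of objects, modulo the inner ones among them. Theorem \ref{thm:density} states that
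\[
\lim_{g\to\infty}\frac{\dim\TV^{\cv}_\cC(\Sigma_g)}{\dim\TV_\cC(\Sigma_g)}=\frac1{|\Soft(\cC)|}.
\]

The criterion can be checked in examples. Multicurves span in large genus for $\Vc_G$ exactly when every abelian subgroup of $G$ is cyclic. They span for quantum $G_2$ at large level, although its skein theory has a trivalent vertex. They fail to span for the square of the Fibonacci category. The property is not Morita invariant.

The proof has two parts. The first identifies what multicurves remember about a bimodule category. It combines the method of Lov\'asz for graph homomorphisms \cite{Lov} with classical invariant theory and Ocneanu rigidity. The state sums involved are those of the graph planar algebra \cite{Jon,GMPPS}; see also \cite{HLS}. The second part is auxiliary and shows that in large genus these state sums account for all invariant functionals. For finite groups this follows from the work of Dunfield and Thurston \cite{DT}. In general it has been expected on physical grounds \cite{Bar,DS}, and we include a proof. The algebra used there is modeled on the ring of components of Hurwitz spaces \cite{EVW}.

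Our genus threshold is not effective. We do not settle the question in small genus, or for spherical categories with no pseudo-unitary Galois conjugate.

The sections are arranged as follows. In section 2, we collect the facts we use. In section 3, we study the state sums of module and bimodule categories. In section 4, we bound the number of invariant functionals. In section 5, we prove the two main theorems. In section 6, we apply them to topological indicators and to examples.

\section{Preliminaries}

In this section, we fix notation and recall the results needed later. All fusion categories are over $\bC$. The categories $\cC$ and $\cD$ are pseudo-unitary and carry the spherical structure in which every dimension $d_X$ is positive. Module categories are finite and semisimple.

\subsection{Diagrams on Surfaces}

For a closed oriented surface $\Sigma$, the space $\TV_\cD(\Sigma)$ is spanned by $\cD$-diagrams on $\Sigma$, modulo graphical calculus in disks \cite{Kir,LMWW}. As a representation of $\MCG(\Sigma)$ it is the RT space of the center $\cZ(\cD)$ \cite[Theorem 5.1]{LMWW}. The Verlinde formula gives
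\begin{equation}\label{eq:verlinde}
\dim\TV_\cD(\Sigma_g)\ge(\dim\cD)^{2g-2}.
\end{equation}

\begin{definition}
The subspace $\TV^{\cv}_\cC(\Sigma)$ is spanned by the diagrams consisting of disjoint oriented circles colored by simple objects. The empty diagram is included.
\end{definition}

Contractible circles only contribute scalars, so this is the subspace of \cite[Section 7]{LMWW}. It is invariant under $\MCG(\Sigma)$.

Let $\cC^{\rev}$ be $\cC$ with the opposite tensor product. Then $\TV_{\cC^{\rev}}(\Sigma)=\TV_\cC(-\Sigma)$ is dual to $\TV_\cC(\Sigma)$. Superposing diagrams in general position, $x\otimes y\mapsto x\cup y$, gives an equivariant isomorphism
\begin{equation}\label{eq:double}
\TV_\cC(\Sigma)\otimes\TV_\cC(\Sigma)^*\cong\TV_{\cC\boxtimes\cC^{\rev}}(\Sigma).
\end{equation}

\begin{theorem}[Godfard \cite{God1,God2}]\label{thm:ss}
The mapping class group representations of a modular fusion category over $\bC$ are semisimple. In particular, $\TV_\cC(\Sigma_g)$ is semisimple.
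\end{theorem}

For unitary $\cC$, the semisimplicity of $\TV_\cC(\Sigma_g)$ already follows from the unitarity proved in \cite[Section 4]{LMWW}.

\subsection{Module Categories and \'Etale Algebras}\label{sec:facts}

We use the following facts.

\begin{enumerate}
\item[(M1)] Every indecomposable $\cD$-module category has a module trace, unique up to a scalar \cite{Scha}.
\item[(M2)] Categories of module functors are semisimple. Tensor functors between multifusion categories are rigid: in the variety of tensor structures on a given functor, each isomorphism class is open. There are finitely many indecomposable $\cD$-module categories and finitely many tensor autoequivalences of $\cD$, up to equivalence \cite{ENO}.
\item[(M3)] Let $A$ be a commutative algebra in $\cZ(\cD)$ with trivial twist, such that $\Hom(\one,A)=\bC$ and the pairing $A\otimes A\to A\to\one$ is nondegenerate. Then $A$ is separable, hence a connected \'etale algebra. Its modules form a fusion category. Its local modules form a ribbon category, with the twist of $\cZ(\cD)$ and with dimensions $d_M/d_A$. A connected \'etale algebra in the latter is connected \'etale in $\cZ(\cD)$ \cite{KO,DMNO}.
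\item[(M4)] A connected \'etale algebra in $\cZ(\cD)$ is \emph{Lagrangian} if its dimension is $\dim\cD$. Isomorphism classes of Lagrangian algebras correspond bijectively to equivalence classes of indecomposable $\cD$-module categories \cite[Proposition 4.8]{DMNO}.
\end{enumerate}

\subsection{Mapping Class Groups and Handlebodies}\label{sec:mcg}

Put $\cB=\cZ(\cD)$ and $H=\bigoplus_{X\in\Irr\cB}X^*\otimes X$. Let $W_g$ be a cube with $g$ one-handles attached to its top face. The top becomes a surface of genus $g$ with one boundary component, and we denote its mapping class group by $\Gamma_g$. Ribbon graphs in $W_g$ running from $X$ on the front face to $Y$ on the back face, modulo graphical calculus, form the RT space $\Hom(X,Y\otimes H^{\otimes g})$.

Since $\cB$ has no anomaly, $\Gamma_g$ acts linearly on these spaces, through an action on the object $H^{\otimes g}$. The action has the following properties \cite{Tur,Lyu}.

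\begin{enumerate}
\item[(H1)] It is compatible with the map $\Gamma_g\times\Gamma_h\to\Gamma_{g+h}$ given by juxtaposing cubes.
\item[(H2)] A homeomorphism of $W_g$ fixing the other five faces acts by moving ribbon graphs.
\item[(H3)] An element of $\Gamma_1$ sends the empty graph to $(\dim\cD)^{-1}\sum_Xd_X[X]$, where $[X]$ is the core of the solid torus $W_1$ colored by $X\in\Irr\cB$.
\end{enumerate}

For $X=Y=\one$ we recover the action on $\TV_\cD(\Sigma_g)=\Hom(\one,H^{\otimes g})$.

\section{State Sums of Module Categories}

In this section, we attach an invariant functional to each module category. We then determine when two of these functionals agree on multicurves.

\subsection{The Functionals $Z_\cM$}

Let $I$ be a finite set with positive weights $w_i$, and let $\cV$ be the tensor category of finite dimensional $I\times I$-graded vector spaces. Given a $\cV$-diagram on a surface, remove a small disk around each coupon and cut along the edges. The pieces are surfaces with corners, which we call regions. For a region $R$ put
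\[
e(R)=\chi(R)-\tfrac14\#\{\text{corners of }R\}.
\]
Let $c$ be a coloring of the regions by $I$. An edge labeled $U$, with color $i$ on its left and $j$ on its right, carries the space $U_{ij}$. A coupon $f$ with colors $i,j$ on its two sides carries the corresponding component of $(w_iw_j)^{1/2}f$. Contracting these tensors along the edges gives a number $\langle c\rangle$. The value of the diagram is
\begin{equation}\label{eq:statesum}
\sum_c\ \langle c\rangle\prod_Rw_{c(R)}^{\,e(R)}.
\end{equation}
The quantity $e$ is additive under gluing. Hence \eqref{eq:statesum} is invariant under graphical calculus for the pivotal structure of the graph planar algebra \cite{Jon}, in which a loop with color $j$ inside and $i$ outside has weight $w_j/w_i$.

Let $\cM$ be an indecomposable $\cD$-module category with simple objects $m_i$, $i\in I$. It amounts to a tensor functor
\[
G:\cD\to\cV,\qquad G(X)_{ij}=\Hom(m_i,X\otimes m_j).
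\]
Let $w$ be the common Perron-Frobenius eigenvector of the matrices $\dim G(X)_{ij}$, normalized by $\sum_iw_i^2=1$. The existence of a module trace (M1) says that $G$ is pivotal for these weights; see \cite{Scha,GMPPS}. Applying $G$ and then \eqref{eq:statesum} defines a functional
\[
Z_\cM:\TV_\cD(\Sigma)\to\bC .
\]
It is invariant under homeomorphisms and multiplicative under disjoint union.

Put $\Omega=(\dim\cD)^{-1}\sum_{X\in\Irr\cD}d_XX$. Its matrix on $K_0(\cM)$ is a symmetric idempotent with positive entries that fixes $w$. By the Perron-Frobenius theorem,
\begin{equation}\label{eq:omega}
\dim G(\Omega)_{ij}=w_iw_j .
\end{equation}
For diagrams $x,y$ on connected surfaces, let $x\#y$ be a connected sum, taken away from the diagrams, with an $\Omega$-colored circle around the neck. Let $\tau$ be the torus with one essential $\Omega$-colored circle. Then \eqref{eq:statesum} and \eqref{eq:omega} give
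\begin{equation}\label{eq:mult}
Z_\cM(x\#y)=Z_\cM(x)Z_\cM(y),\qquad Z_\cM(\tau)=1 .
\end{equation}

\subsection{Twin Bimodule Categories}

We regard $\cC$-bimodule categories as module categories over $\cC\boxtimes\cC^{\rev}$.

\begin{definition}
Two indecomposable $\cC$-bimodule categories $\cM,\cM'$ are \emph{twins} if there is an equivalence of right module categories $\Phi:\cM\to\cM'$ such that, for every $X\in\Irr\cC$,
\[
\Phi(X\otimes-)\cong X\otimes\Phi(-)\quad\text{as right module functors}.
\]
No compatibility with tensor products in the variable $X$ is required.
\end{definition}

This is an equivalence relation. By a \emph{curve diagram} we mean a superposition $x\cup y$ of a colored multicurve $x$ for $\cC$ and an arbitrary $\cC^{\rev}$-diagram $y$.

\begin{theorem}\label{thm:separate}\leavevmode
\begin{enumerate}
\item Two indecomposable $\cD$-module categories have the same functional on all diagrams, in all genera, if and only if they are equivalent.
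\item Two indecomposable $\cC$-bimodule categories have the same functional on all curve diagrams, in all genera, if and only if they are twins.
\end{enumerate}
\end{theorem}

\begin{proof}
We first encode the relevant structure as a finite list of tensors.

In case (1) we take the graded spaces $G(Y)$ for simple $Y$. The tensors are the images under $G$ of fixed dual bases of $\Hom(Y'',Y\otimes Y')$ and $\Hom(Y\otimes Y',Y'')$, together with the unit isomorphism of $G$ and its inverse. We call these the \emph{module data}.

In case (2) we take the module data for $\cC^{\rev}$. We add the graded spaces $G(X)$ for $X\in\Irr\cC$, and the isomorphisms
\[
s_{X,Y}:G(X)\otimes G(Y)\to G(Y)\otimes G(X),\qquad Y\in\Irr\cC^{\rev},
\]
together with their inverses. The family $s_{X,-}$ is the right module structure of the functor $X\otimes-$.

Fix $I$ and the dimensions of all graded pieces, and let $K$ be the product of the general linear groups of these pieces. The axioms for a module category and for module functors define a closed $K$-stable subvariety $\mathcal X$ of the space of tensors. Two categories are equivalent in case (1), or twins in case (2), exactly when some identification of their index sets puts their data in the same $K$-orbit.

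The weights $w$ depend only on the dimensions. The value of a curve diagram involves only the coupons of $y$ and the crossings $s^{\pm1}$. This proves the ``if'' parts. We prove the converses together, in three steps.

\emph{Step 1: the $K$-orbits in $\mathcal X$ are closed.} In case (1) all orbits are open by (M2), hence closed.

In case (2), let points $p_n$ of one orbit converge to $p$. By case (1), the module data of $p_n$ and $p$ lie in one orbit. An orbit map is open onto its image. So after moving the $p_n$ by elements of $K$ that tend to $1$, we may assume that they all have the module data of $p$.

For each $X$, the points $p_n$ and $p$ now give module endofunctors $F_n$ and $F$ of one module category, with the same underlying graded space. After passing to a subsequence, the $F_n$ are mutually isomorphic. For each simple module functor $S$, the space $\Hom(S,F_n)$ is the solution space of linear equations depending continuously on $p_n$. Therefore $\dim\Hom(S,F)\ge\dim\Hom(S,F_n)$. Both functors are semisimple and have the same total dimension, so $F\cong F_n$. Thus $p$ lies in the orbit.

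\emph{Step 2: the contractions agree.} Suppose $Z_\cM$ and $Z_{\cM'}$ agree on the diagrams in question. Let $I,I'$ be the index sets, and assume $n=|I|\ge|I'|$.

Consider compact oriented surfaces $P$ that carry such a diagram in their interior and have each boundary circle labeled by an element of $\{1,\dots,n\}$. They form a commutative monoid under disjoint union. Let $b_k(P)$ be the number of circles labeled $k$. For $f:\{1,\dots,n\}\to I$, restrict the sum \eqref{eq:statesum} to the colorings in which every region touching a circle labeled $k$ has color $f(k)$. Multiply the result by $\prod_kw_{f(k)}^{-b_k(P)}$ and call it $\psi_f(P)$. Each $\psi_f$ is a character of the monoid.

For every $k$, glue one sphere with $b_k(P)$ holes to the circles labeled $k$. The resulting closed surface $\widehat P$ satisfies
\[
Z_\cM(\widehat P)=\sum_f\Big(\prod_kw_{f(k)}^2\Big)\psi_f(P),
\]
and likewise for $\cM'$. Distinct characters of a monoid are linearly independent, and all the coefficients are positive. So for a fixed bijection $f$ there is an $f':\{1,\dots,n\}\to I'$ with $\psi_f=\psi'_{f'}$.

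An empty annulus with labels $k,l$ has nonzero value under $\psi'_{f'}$ exactly when $f'(k)=f'(l)$. Hence $f'$ is injective, and therefore bijective. Use $f$ and $f'$ to identify $I$ with $I'$. Annuli with a colored core then show that the graded dimensions agree, and empty one-holed tori show that the weights agree.

Now take any complete contraction of components of our tensors. Place each tensor on a disk, and join contracted legs by orientation preserving bands. Contracted legs have matching colors on both sides, so each boundary circle of the resulting surface $P$ has a well defined color. In case (2) the $\cC$-colored edges pass straight through the crossings and close up into disjoint circles, so $P$ carries a curve diagram. The number $\psi_f(P)$ is the given contraction times a monomial in the weights. Hence $\cM$ and $\cM'$ have the same complete contractions.

\emph{Step 3.} By the first fundamental theorem of invariant theory \cite{Wey}, complete contractions span the $K$-invariant polynomials. The invariants of a reductive group separate its closed orbits. By Steps 1 and 2, the two points lie in one orbit.
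\end{proof}

\begin{corollary}\label{cor:indep}
The following statements hold for all sufficiently large $g$.
\begin{enumerate}
\item The functionals of pairwise inequivalent indecomposable $\cD$-module categories are linearly independent on $\TV_\cD(\Sigma_g)$.
\item The functionals of indecomposable $\cC$-bimodule categories, no two of which are twins, are linearly independent on the span of curve diagrams on $\Sigma_g$.
\end{enumerate}
\end{corollary}

\begin{proof}
An $\Omega$-colored circle for $\cC\boxtimes\cC^{\rev}$ is a pair of parallel $\Omega$-colored circles for the two factors. So linear combinations of curve diagrams include $\tau$ and are closed under $\#$, and we can treat both cases at once.

Denote the finitely many functionals by $Z_a$. For $a\ne b$, Theorem \ref{thm:separate} gives a diagram $x$ of the relevant kind, of some genus $h$, with $Z_a(x)\ne Z_b(x)$. Put $u_{ab}=x-Z_b(x)\tau^{\#h}$. By \eqref{eq:mult}, the connected sum of the $u_{ab}$ over all $b\neq a$ is killed by every $Z_b$ with $b\ne a$, but not by $Z_a$. Adding copies of $\tau$ gives such an element in every larger genus.
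\end{proof}

\section{The Handle Algebra}

In this section, we show that in large genus every invariant functional on $\TV_\cD(\Sigma_g)$ is a combination of the $Z_\cM$. We work with algebras in the ind-completion of $\cB=\cZ(\cD)$, and modules are right modules. An object is \emph{finite} if it has finite length.

\subsection{Finiteness of Commutative Algebras}

\begin{lemma}\label{lem:nil}
Let $J$ be an ideal in a finite algebra $A$. If every element of $\Hom(\one,J)$ is nilpotent, then $J$ is nilpotent.
\end{lemma}

\begin{proof}
Let $U$ be the sum of the simple objects of $\cB$. Then $\Lambda=\Hom(U,U\otimes J)$ is an ideal of $\End_A(U\otimes A)$. The categorical trace of $f\in\Lambda$ on $U\otimes A$ is the trace on $A$ of multiplication by $\tr_Uf\in\Hom(\one,J)$, so it vanishes. The same holds for all powers of $f$. Since dimensions are positive, $f$ is nilpotent. A finite dimensional nil algebra is nilpotent, so $\Lambda^n=0$ for some $n$.

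The multiplication $J^{\otimes n}\otimes A\to A$ is a composite of $n$ maps between free modules, each of which is a matrix with entries in $\Lambda$. Hence $J^n=0$.
\end{proof}

\begin{proposition}\label{prop:noether}
Let $A=\bigoplus_{n\ge0}A_n$ be a commutative graded algebra with $A_0=\one$, generated by a finite object $A_1$. Then $R=\Hom(\one,A)$ is a finitely generated algebra, and $A$ is a finitely generated $R$-module.
\end{proposition}

\begin{proof}
It suffices to show that $A/R_+A$ vanishes in some degree $n$. Indeed, $A$ is then generated over $R$ in degrees below $n$. Moreover $R_1,\dots,R_n$ generate the ideal $R_+A$. Applying the exact functor $\Hom(\one,-)$, they generate the ideal $R_+$, hence the algebra $R$.

Suppose that $A/R_+A$ is infinite. A graded ideal has finite quotient exactly when it contains some $A_n$. By Zorn's lemma, $A/R_+A$ has an infinite graded quotient $Q$ in which every nonzero graded ideal has finite quotient. Note that $\Hom(\one,Q_+)=0$. By commutativity, submodules of $Q$ are ideals. So $Q$ has no nonzero finite graded submodule, and by adjunction neither has $Y\otimes Q$ for any $Y\in\cB$.

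We claim that $Q$ grows subexponentially. Write $Q_k=X_1\oplus\dots\oplus X_p$ with simple summands, and let $\delta$ be the largest dimension of a simple object. By commutativity, $Q_{km}$ is the sum of the images of the ordered monomials of degree $m$ in the $X_i$. Hence $\dim Q_{km}\le(m+1)^p\delta^m$. The sequence $\dim Q_n$ is submultiplicative, so $\lim(\dim Q_n)^{1/n}\le\delta^{1/k}$ for every $k$. This proves the claim.

Some simple object $Y^*$ occurs in infinitely many degrees $k_1<k_2<\cdots$ of $Q$. We obtain nonzero graded module maps $v_i:Q(-k_i)\to Y\otimes Q$. Each is injective, since otherwise its image would be finite. Take $r>d_Y$. The map $(v_1,\dots,v_r)$ on the direct sum is not injective, because the inequalities $r\dim Q_{\le n-k_r}\le d_Y\dim Q_{\le n}$ would force exponential growth.

Choose a minimal set of indices for which the map on the direct sum has a nonzero kernel. It has at least two elements $i<j$. By minimality the kernel projects injectively to both $Q(-k_i)$ and $Q(-k_j)$, and both images contain all large degrees. So for large $n$ there is a module isomorphism
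\[
s:Q_{\ge n}\to Q_{\ge n+k},\qquad\text{homogeneous of degree }k=k_j-k_i>0 .
\]
The module $M=Q_{\ge n}/(s-1)Q_{\ge n}$ has underlying object $Q_n\oplus\dots\oplus Q_{n+k-1}$. It is finite and nonzero, and $MQ_+=M$. Thus the image of $Q_+$ is a non-nilpotent ideal in the image of $Q$ in the finite algebra $M^*\otimes M$. As $\Hom(\one,Q_+)=0$, this contradicts Lemma \ref{lem:nil}.
\end{proof}

\subsection{Handle Slides}

\begin{definition}
Let $\cA_g$ be the largest quotient of $H^{\otimes g}$ on which $\Gamma_g$ acts trivially. The \emph{handle algebra} is $\cA=\bigoplus_{g\ge0}\cA_g$.
\end{definition}

By (H1), $\cA$ is an algebra generated by $\cA_1$. The braiding of $H^{\otimes g}$ with $H^{\otimes h}$ is induced by exchanging two disks in the top face that carry $g$ and $h$ handles. The twist of $H^{\otimes g}$ is induced by rotating such a disk. So $\cA$ is commutative and has trivial twist.

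A ribbon graph in $W_g$ from $X$ to $Y$ gives a module map $X\otimes\cA\to Y\otimes\cA$, and every module map is a sum of these. Composition corresponds to stacking cubes from front to back, and the tensor product over $\cA$ to placing them side by side.

Let $\varphi_X\in\End_\cA(X\otimes\cA)$ be given by a single $X$-colored strand that runs along the top of $W_1$ and once through the handle. The components $X^*\otimes X\to\cA_1$ of the $\varphi_X$ generate $\cA$. Put $t=\varphi_\one\in\Hom(\one,\cA_1)$.

\begin{lemma}\label{lem:relations}
The following relations hold in $\cA$ and in all its quotient algebras.
\begin{enumerate}
\item[(a)] $\varphi_Yf=f\varphi_X$ for every module map $f:X\otimes\cA\to Y\otimes\cA$.
\item[(b)] $\varphi_{X\otimes Y}(\id_X\otimes\varphi_Y)=\varphi_X\otimes\varphi_Y$. In particular, $\varphi_Y^2=t\varphi_Y$.
\item[(c)] $\varphi_X(\theta_X\otimes\id_\cA)=\varphi_X$.
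\item[(d)] $\sum_{X\in\Irr\cB}d_X\tr_X\varphi_X=(\dim\cD)\,t$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the first three relations we use (H2).

For (a), represent a homogeneous $f$ by a coupon on the strand, with all its handles attached in a small disk above the coupon. Drag this disk and the coupon along the strand, over the handle of $\varphi$. This homeomorphism carries the graph of $\varphi_Yf$ to that of $f\varphi_X$.

On the left of (b), the first handle carries $Y$ and the second carries both $X$ and $Y$. Slide the exit foot of the first handle along the $Y$-strand, over the second handle. Afterwards each strand runs once through a handle of its own, which is the right side. Taking $X=\one$ gives the special case.

Relation (c) comes from the Dehn twist about the meridian of the handle, and (d) is (H3). Maps between free modules over a quotient lift to $\cA$, because $\cB$ is semisimple. So the relations pass to quotients.
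\end{proof}

Let $N$ be the number of equivalence classes of indecomposable $\cD$-module categories.

\begin{lemma}\label{lem:points}
Among the maximal ideals of $\cA$ with finite quotient, only $\cA_+$ contains $t$, and at most $N$ contain $t-1$.
\end{lemma}

\begin{proof}
Let $A$ be a finite simple quotient. Multiplication by a nonzero element of $\Hom(\one,A)$ is invertible, so $\Hom(\one,A)=\bC$. The kernel of the pairing $A\otimes A\to\one$ is a proper ideal, hence zero. So (M3) applies to $A$.

Every $A$-module is a summand of a free one. By (a), $\varphi$ acts on each simple module $M$ by a scalar $\varphi(M)$, and by (b) this scalar is $0$ or $t$. If $t=0$ in $A$, then all the generators vanish and $A=\cA/\cA_+$.

Suppose that $t=1$ in $A$. Let $\cT$ consist of the sums of simple modules with $\varphi(M)=1$. It contains $A$ and is closed under $\otimes_A$ by (b), so it is a fusion subcategory. For $M\in\cT$, let $a:M\otimes A\to M$ be the action. This is a map out of a free module, so $a\varphi_M=a$. By (c) we get $a(\theta_M\otimes\id)=a$, and therefore $\theta_M=\id$. As $\theta_A=\id$ too, $M$ is local.

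Thus $\cT$ is a ribbon category with trivial twist and positive dimensions. It is symmetric, and by Deligne's theorem \cite{Del} it is $\Rep(G)$ for a finite group $G$. Let $L\in\cT$ be the algebra of functions on $G$. It is a connected \'etale algebra in $\cB$ that contains $A$.

The idempotent $\varphi_X$ has image $\bigoplus_{M\in\Irr\cT}\Hom_\cB(X,M)^*\otimes M$, and the dimension of this image is $d_A\tr_X\varphi_X$. So (d) gives
\[
\dim\cD=\sum_{M\in\Irr\cT}d_M^2/d_A=d_A|G|=d_L .
\]
Hence $L$ is Lagrangian.

For $M\in\cT$ the module $M\otimes_AL$ is a multiple of $L$. For simple $M\notin\cT$ we have $\Hom_L(M\otimes_AL,L)=\Hom_A(M,L)=0$. Therefore $\varphi_X$ induces on $X\otimes L$ the projection onto the isotypic component of the module $L$. This describes the homomorphism $\cA\to L$ on generators in terms of $L$ alone. Its kernel is the given maximal ideal, and the bound follows from (M4).
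\end{proof}

\subsection{Invariant Functionals}

\begin{proposition}\label{prop:basis}
For all sufficiently large $g$, the $Z_\cM$ form a basis of the $\MCG(\Sigma_g)$-invariant functionals on $\TV_\cD(\Sigma_g)$.
\end{proposition}

\begin{proof}
The invariant functionals form the dual of $R_g$, where $R=\Hom(\one,\cA)$. By Corollary \ref{cor:indep}(1), it suffices to prove $\dim R_g\le N$ for large $g$.

Let $\mathfrak m$ be a maximal ideal of $R$. By Proposition \ref{prop:noether}, $\cA/\mathfrak m\cA$ is finite. It is nonzero, because $\Hom(\one,\cA/\mathfrak m\cA)=R/\mathfrak m$. So $\mathfrak m$ is the intersection of $R$ with a maximal ideal of $\cA$ that has finite quotient. By Lemma \ref{lem:points}, the only maximal ideal of $R$ containing $t$ is $R_+$. Hence $R$ is a finitely generated graded $\bC[t]$-module. It follows that $A=\cA/(t-1)$ is finite and that
\[
\dim R_g=\dim\Hom(\one,A)\quad\text{for large }g .
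\]

Let $J$ be the intersection of the maximal ideals of $A$. By the previous paragraph, $\Hom(\one,J)$ lies in every maximal ideal of the finite dimensional algebra $\Hom(\one,A)$. So $J$ is nilpotent by Lemma \ref{lem:nil}. The quotient $A/J$ is a product of at most $N$ connected \'etale algebras. It remains to show that $J=0$.

Since $A/J$ is separable, its second Hochschild cohomology vanishes. As in Wedderburn's principal theorem, it lifts along the powers of $J$ to a subalgebra $A^0\subset A$. Reduce $\varphi_X$ modulo $J$ and extend scalars from $A^0$ to $A$. This gives an idempotent $\varphi^0_X\in\End_A(X\otimes A)$ that is congruent to $\varphi_X$ modulo $J$. The two idempotents commute by (a), and their difference is nilpotent. Hence they are equal. So all generators of $A$ lie in $A^0$, and $J=0$.
\end{proof}

\section{The Span of Multicurves}

In this section, we prove the main theorems. For an indecomposable $\cC$-bimodule category $\cM$, use \eqref{eq:double} to define an operator $T_\cM$ on $\TV_\cC(\Sigma_g)$ by
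\[
\langle T_\cM x,y\rangle=Z_\cM(x\cup y).
\]
It commutes with $\MCG(\Sigma_g)$.

\subsection{The Equations of the Multicurve Subspace}

\begin{theorem}\label{thm:main}
Let $\cC$ be a pseudo-unitary fusion category. There is a $g_0$ such that for all $g\ge g_0$,
\begin{equation}\label{eq:main}
\TV^{\cv}_\cC(\Sigma_g)=\bigcap_{\cM,\,\cM'\ \mathrm{twins}}\ker(T_\cM-T_{\cM'}).
\end{equation}
Moreover, the following are equivalent.
\begin{enumerate}
\item $\TV^{\cv}_\cC(\Sigma_g)=\TV_\cC(\Sigma_g)$ for all $g\ge g_0$.
\item $\TV^{\cv}_\cC(\Sigma_g)=\TV_\cC(\Sigma_g)$ for some $g\ge g_0$.
\item Any two twin $\cC$-bimodule categories are equivalent.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $g_0$ so that Corollary \ref{cor:indep} and Proposition \ref{prop:basis} hold for $\cD=\cC\boxtimes\cC^{\rev}$ and $g\ge g_0$. By \eqref{eq:double}, the $T_\cM$ then form a basis of the commutant of $\MCG(\Sigma_g)$ on $\TV_\cC(\Sigma_g)$.

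The inclusion $\subset$ in \eqref{eq:main} holds in every genus by Theorem \ref{thm:separate}(2). For the other inclusion, Theorem \ref{thm:ss} gives an equivariant projection $P$ whose kernel is $\TV^{\cv}_\cC(\Sigma_g)$. Write $P=\sum c_\cM T_\cM$. Then $\sum c_\cM Z_\cM$ vanishes on all curve diagrams on $\Sigma_g$. Twins have the same restriction to curve diagrams. So by Corollary \ref{cor:indep}(2), the $c_\cM$ sum to zero over each class of twins. Thus $P$ is a linear combination of differences $T_\cM-T_{\cM'}$ of twins, and it kills the right side of \eqref{eq:main}. This proves \eqref{eq:main}.

For $g\ge g_0$ we have $T_\cM=T_{\cM'}$ exactly when $\cM$ and $\cM'$ are equivalent. The equivalence of (1), (2) and (3) follows.
\end{proof}

\begin{remark}
The three conditions are unchanged by field automorphisms of $\bC$. Their equivalence therefore holds for all Galois conjugates of pseudo-unitary categories.
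\end{remark}

\subsection{The Size of the Multicurve Subspace}

Let $\cM$ be an indecomposable bimodule category, and let $\cM=\bigoplus_a\cM_a$ be its decomposition as a right module category. Its right module endofunctors form a multifusion category $\cE$ with unit $\bigoplus_a\one_a$. Each diagonal block $\cE_{aa}$ is Morita equivalent to $\cC$. The left action is a tensor functor $F:\cC\to\cE$, and $\cM$ is \emph{invertible} when $F$ is an equivalence. Let $\cE'\subset\cE$ be the full subcategory of summands of the objects $F(X)$. Dimensions in the blocks $\cE'_{aa}$ are Frobenius-Perron dimensions.

\begin{lemma}\label{lem:image}
If $\cM$ is not invertible, then $\dim\cE'_{aa}<\dim\cC$ for every $a$.
\end{lemma}

\begin{proof}
The category $\cE'\one_a$ is an indecomposable left $\cC$-module category. Let $w$ be its normalized Perron-Frobenius vector. Right multiplication by $\cE'_{aa}$ commutes with the action of $\cC$, so $w_Y=d_Yw_{\one_a}$ for $Y\in\Irr\cE'_{aa}$. By \eqref{eq:omega},
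\[
w_{\one_a}^2=\frac1{\dim\cC}\sum_{X\in\Irr\cC}d_X[F(X):\one_a]\ge\frac1{\dim\cC}.
\]
Hence $1\ge w_{\one_a}^2\dim\cE'_{aa}\ge\dim\cE'_{aa}/\dim\cC$.

Suppose that both inequalities are equalities. The first gives $\cE'\one_a=\cE'_{aa}$, so $\cM=\cM_a$. The second shows that $F(X)$ does not contain the unit for simple $X\ne\one$, so $F$ is fully faithful. Since $\dim\cE=\dim\cC$, it is an equivalence.
\end{proof}

Following Davydov \cite{Dav}, we call a tensor autoequivalence \emph{soft} if it fixes the isomorphism class of every object. Let $\Soft(\cC)$ be the finite group of soft autoequivalences, modulo those isomorphic to conjugation by an invertible object.

\begin{theorem}\label{thm:density}
For every pseudo-unitary fusion category $\cC$,
\[
\lim_{g\to\infty}\frac{\dim\TV^{\cv}_\cC(\Sigma_g)}{\dim\TV_\cC(\Sigma_g)}=\frac1{|\Soft(\cC)|}.
\]
\end{theorem}

\begin{proof}
Write $V_g=\TV_\cC(\Sigma_g)$, and let $g\ge g_0$. A soft autoequivalence $\alpha$ acts on $V_g$ by relabeling diagrams, and it fixes every multicurve. Let $\cM^\alpha$ be $\cM$ with its left action twisted by $\alpha$. Then $T_{\cM^\alpha}=T_\cM\alpha$.

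If $\alpha$ is inner, then $T_\cM\alpha=T_\cM$ for all $\cM$. The identity is a combination of the $T_\cM$, so $\alpha$ acts trivially. If $\alpha$ is not inner, then $\cC^\alpha$ is not equivalent to $\cC$, so $\alpha$ acts nontrivially. Thus $S=\Soft(\cC)$ acts faithfully on $V_g$.

A twin of an invertible $\cM$ is given by a functor $F'$ that agrees with $F$ on isomorphism classes. It is therefore $\cM^\alpha$ for the soft autoequivalence $\alpha=F^{-1}F'$. So \eqref{eq:main} yields
\begin{equation}\label{eq:sandwich}
V_g^S\cap\bigcap_{\cM\text{ not invertible}}\ker T_\cM\ \subset\ \TV^{\cv}_\cC(\Sigma_g)\ \subset\ V_g^S .
\end{equation}

We first bound the rank of $T_\cM$ for non-invertible $\cM$. Since $G$ is pivotal, the pivotal isomorphism of $\cV$ is a morphism of right module functors on each $F(X)$, and hence on each summand. So $\cE'$ inherits a pivotal structure, and the state sum extends to superpositions of $\cE'$-diagrams with $\cC^{\rev}$-diagrams. Thus $T_\cM$ factors through the space of $\cE'$-diagrams on $\Sigma_g$ modulo graphical calculus.

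Push a diagram into a neighborhood of a bouquet of $2g$ loops whose complement is a disk. It becomes a combination of one-vertex diagrams in which the disk has a single label $a$ and the loops have colors $Y_1,\dots,Y_{2g}\in\Irr\cE'_{aa}$. The space at the vertex has dimension at most $\prod_id_{Y_i}^2$. By Lemma \ref{lem:image} and \eqref{eq:verlinde},
\[
\operatorname{rank}T_\cM\le\sum_a(\dim\cE'_{aa})^{2g}=o(\dim V_g).
\]

By \eqref{eq:sandwich}, it remains to show that $\tr(\alpha|V_g)=o(\dim V_g)$ for $\alpha\ne1$ in $S$. Identify $V_g$ with $\Hom(\one,H^{\otimes g})$ in $\cZ(\cC)$. There $\alpha$ acts through the induced autoequivalence and the canonical isomorphism $\alpha(H)\cong H$. Fix $h\ge\max(g_0,1)$, and write $g=kh+r$ with $0\le r<h$. Then
\[
V_g=\bigoplus_{Z_1,\dots,Z_k}\ \bigotimes_{i=1}^k\Hom(Z_{i-1},Z_i\otimes H^{\otimes h})\ \otimes\ \Hom(Z_k,H^{\otimes r}),
\]
where $Z_0=\one$ and the $Z_i$ run over the simple summands of powers of $H$. The matrix $B(Z,Z')=\dim\Hom(Z,Z'\otimes H^{\otimes h})$ is irreducible, with spectral radius $(\dim\cC)^{2h}$.

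Only the summands with all $Z_i$ fixed by $\alpha$ contribute to the trace. On these, $\alpha$ is a tensor product of operators of finite order. Let $B_\alpha(Z,Z')$ be the absolute value of the trace on the corresponding factor, and let it be zero if $Z$ or $Z'$ is moved. Then $B_\alpha\le B$ entrywise. The inequality is strict at $(\one,\one)$, because $\alpha$ is nontrivial on $V_h$ and fixes the empty diagram, which is nonzero. By the Perron-Frobenius theorem, $B_\alpha$ has smaller spectral radius than $B$. Together with \eqref{eq:verlinde}, this gives the required estimate.
\end{proof}

\section{Topological Indicators and Examples}

In this section, we apply Theorem \ref{thm:main}. Up to a nonzero constant, the topological indicator $\mathcal I^g_{\vec V}(\vec\gamma,z)$ of \cite[Section 7]{LMWW} is the pairing of the state $z$ with the multicurve $\vec\gamma$ colored by $\vec V$. The pairing is given by the cylinder over $\Sigma_g$ and is nondegenerate. We obtain the following.

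\begin{corollary}
For $g\ge g_0$, states on $\Sigma_g$ are determined by their topological indicators if and only if any two twin $\cC$-bimodule categories are equivalent. \qed
\end{corollary}

For pointed categories, twins are measured by Schur multipliers.

\begin{corollary}\label{cor:groups}
Let $G$ be a finite group and $\cC=\Vc_G$. If every abelian subgroup of $G$ is cyclic, then multicurves span $\TV_\cC(\Sigma_g)$ for all large $g$. Otherwise they span it for no $g\ge1$.
\end{corollary}

\begin{proof}
Let $\cM$ be an indecomposable bimodule category. Then $G$ permutes the components $\cM_a$ transitively, with some stabilizer $G'$. The objects $F(x)$ are invertible, so two tensor structures on them differ by a $2$-cocycle with values in $\operatorname{Aut}(\one_\cE)=\operatorname{Map}(G/G',\bC^\times)$. By Shapiro's lemma its class lies in $H^2(G',\bC^\times)$. If all abelian subgroups are cyclic, then the Sylow subgroups of $G'$ are cyclic or generalized quaternion, and this group vanishes. So twins are equivalent.

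Otherwise $G$ contains $(\mathbb Z/p)^2$ for some prime $p$. The state space has a basis indexed by conjugacy classes of homomorphisms $\pi_1(\Sigma_g)\to G$. A multicurve gives a homomorphism that factors through a free group, namely the fundamental group of its dual graph. Send the two generators of one handle to a basis of $(\mathbb Z/p)^2$, and all other generators to $0$. The two coordinate classes have nonzero cup product, so this homomorphism does not factor through a free group.
\end{proof}

\begin{example}
The answer is not Morita invariant. Every abelian subgroup of $G=\mathrm{SL}_2(\mathbb F_3)$ is cyclic, so multicurves span for $\Vc_G$ in large genus. For $\Rep(G)$, states are functions on conjugacy classes of homomorphisms $\pi_1(\Sigma_g)\to G$, and multicurves are products of characters of holonomies. For $g\ge2$, take a surjection $\rho$ onto the quaternion subgroup $Q_8$, and an automorphism $\sigma$ of $Q_8$ that is not induced by $G$. Elements of $Q_8$ of equal order are conjugate in $G$. So no multicurve separates $\rho$ from $\sigma\rho$, although they are not conjugate.
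\end{example}

\begin{example}
Let $\mathcal F$ be the unitary Fibonacci category and $\cC=\mathcal F\boxtimes\mathcal F$. The functor $X\boxtimes Y\mapsto(X\otimes Y)\boxtimes\one$ has two tensor structures, given by the braiding and by its inverse. They define twin bimodule structures on $\cC$. As $\cC$ has no nontrivial invertible object, an equivalence between them would be a monoidal isomorphism of the two functors. It would be scalar on the simple objects of each factor, which forces the braiding to be symmetric. Hence multicurves do not span for $\cC$ in large genus.
\end{example}

When there are no fusion subcategories, the criterion takes a simpler form.

\begin{corollary}\label{cor:simple}
Suppose that no fusion category Morita equivalent to $\cC$ has a fusion subcategory other than $\Vc$ and itself. Then multicurves span $\TV_\cC(\Sigma_g)$ for large $g$ if and only if $\Soft(\cC)$ is trivial and every indecomposable $\cC$-module category is determined by its fusion matrices.
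\end{corollary}

\begin{proof}
The twins of an invertible $\cM$ are the $\cM^\alpha$. They are all equivalent to $\cM$ exactly when $\Soft(\cC)$ is trivial.

If $\cM$ is not invertible, then Lemma \ref{lem:image} and the hypothesis give $\cE'_{aa}=\Vc$ for all $a$. So $\cE'$ is a category of matrices of vector spaces, and $\cM\simeq\cN\boxtimes\cM_1$ for an indecomposable left module category $\cN$. Its twins are the $\cN'\boxtimes\cM_1$, where $\cN'$ has the fusion matrices of $\cN$. Restricting to the left action shows that $\cN\boxtimes\cM_1\simeq\cN'\boxtimes\cM_1$ exactly when $\cN\simeq\cN'$. Every $\cN$ occurs in such a product, so Theorem \ref{thm:main} gives the claim.
\end{proof}

\begin{example}
Let $\cC$ be the unitary modular category of type $G_2$ at a sufficiently large level. It has no proper nontrivial fusion subcategory \cite{Saw}, no nontrivial connected \'etale algebra \cite{Scho}, and no nontrivial tensor autoequivalence \cite{EM}. Indecomposable module categories over a modular category correspond to pairs of connected \'etale algebras with a braided equivalence between their categories of local modules \cite{DNO}. So the regular module category is the only one. By Corollary \ref{cor:simple}, every $G_2$-web on a surface of large genus is a linear combination of colored multicurves.
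\end{example}

\begin{question}
Can $g_0$ be bounded explicitly in terms of $\dim\cC$? Does condition (3) of Theorem \ref{thm:main} imply that multicurves span for every $g\ge3$?
\end{question}

\end{document}
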